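\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\PP}{\mathbb P}
\newcommand{\FS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\av}{\operatorname{av}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two-column equations for secant varieties]{Coercive equations and two-column generators for secant varieties of Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $r$ and $s$, which of the $(r,s)$-coercive equations of Landsberg and Manivel are nontrivial modulo flattenings, and which of these are minimal generators of the ideal of the $r$-th secant variety of a triple Segre product. More generally, for any Segre product we find all the equations and all the minimal generators whose Young diagrams have at most two columns in every factor but one.
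\end{abstract}

\maketitle

\section{Introduction}

Let $A,B,C$ be finite dimensional vector spaces over an algebraically closed field $K$ of characteristic zero. Write
$$\sigma_r=\sigma_r(\PP A^*\times\PP B^*\times\PP C^*)$$
for the variety of tensors of border rank at most $r$, and $I\subset \mathrm{Sym}(A\ot B\ot C)$ for its ideal. If $\fm$ is the ideal generated by the linear forms, then $I/\fm I$ is the space of {\it minimal generators}. We say that a subspace of $I$ {\it consists of minimal generators} if it injects into $I/\fm I$. Both $I$ and $I/\fm I$ are modules over $GL(A)\times GL(B)\times GL(C)$, and their decompositions are of interest in complexity theory and algebraic statistics. For a partition $\pi$ with $l(\pi)$ parts, $S_\pi A$ denotes the Schur module whose diagram has rows $\pi$, and $\Lambda_\pi A$ the one whose diagram has columns $\pi$.

\smallskip

Generators of $I$ were found for $r=2$ in \cite{LM1} (and in \cite{Ra} for any number of factors), and for $r=3$ or $\dim A=2$ in \cite{LW}. For set-theoretic equations of $\sigma_4$, see \cite{F,BO}. For general $r$ there are several families of equations: Strassen's commutation equations \cite{St}, Koszul flattenings \cite{LO}, and the nonlinear flattenings of \cite{DM}. These constructions do not say whether they exhaust an isotypic component of $I$, or whether their equations follow from others of lower degree.

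\smallskip

Landsberg and Manivel \cite{LM2} generalized Strassen's equations to the {\it $(r,s)$-coercive equations}. Modulo minors of flattenings, these are the image of a map
$$\Psi_{r,s}:S^{r-s}A\ot\Lambda^2(S^sA)\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C\longrightarrow I_{r+s}.$$
Their main theorem \cite[Theorem 4.2]{LM2} concerns one component of the source, the one with first factor $S_{r-s,s,s}A$, which is present when $s$ is odd and $2s\le r$. It says that this component has nonzero image if $r$ is even or $3s\le r$, and that the resulting modules are independent of one another as $s$ varies. They expected nonvanishing in the remaining cases as well. The main result of this paper, Theorem \ref{main}, treats every component:

\smallskip

{\it For all $1\le s\le r$, the kernel of $\Psi_{r,s}$ is exactly the sum of the components $S_\pi A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C$ with $l(\pi)\le2$. An irreducible submodule of the image consists of minimal generators of the whole ideal $I$ if and only if $\pi_1=r-s$.}

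\smallskip

To prove minimality one has to control all the equations that could generate a given one. We therefore determine the entire part of $I$, and of $I/\fm I$, in which the diagrams for $B$ and $C$ have at most two columns (Theorems \ref{alleq} and \ref{allgen}). Besides flattenings and coercive equations, there is exactly one more family of minimal generators:
$$S_\pi A\ot\Lambda_{r-1,r-1}B\ot\Lambda_{r-1,r-1}C,$$
where $\pi$ is any partition of $2r-2$ into four odd parts. Some members of this family were known to be equations. For $r=4$ it consists of the sextics of \cite{LM1}, see \cite{BO}. B\"urgisser and Ikenmeyer \cite[\S6.1]{BI} found the member $\pi=(2r-5,1,1,1)$ when $r-1$ is a square.

\smallskip

The method applies to a Segre product with any number $m+1$ of factors. Transposing $m$ of the diagrams replaces the corresponding spaces by planes. The tensor product of these planes carries a bilinear form, and the condition of vanishing on $\sigma_r$ turns out to be invariant under its full isometry group, $O(2^m)$ or $Sp(2^m)$. The tools, transposition of diagrams and traceless tensors, are classical \cite{W,H}. Diagrams with three or more columns in two factors are not treated here; see Remark \ref{beyond} for one obstacle.

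\subsection{Overview}
In \S\ref{transfer} we transfer the problem to a product of planes. In \S\ref{coercive} we write the coercive equations as determinants and state the results for three factors. In \S\ref{many} we find the two-column equations and generators for any number of factors, and in \S\ref{three} we specialize the answer to prove Theorems \ref{alleq} and \ref{allgen}. The proof of Theorem \ref{main} is completed in \S\ref{kernel}.

\section{Two-column modules and inheritance}\label{transfer}

\subsection{Multiplicity spaces}
In this section and in \S\ref{many}, $m\ge1$, $W=A\ot B_1\ot\cdots\ot B_m$, and $I\subset\mathrm{Sym}\,W$ is the ideal of $\sigma_r(\PP A^*\times\PP B_1^*\times\cdots\times\PP B_m^*)$. We regard symmetric and exterior powers as subspaces of tensor powers, and write $\av$ for the projection onto $\FS_d$-invariants.

A {\it type} of degree $d$ is a tuple $\mu=(\mu^1,\dots,\mu^m)$ of partitions of $d$ with at most two parts. Put $\Lambda_\mu B=\bigotimes_i\Lambda_{\mu^i}B_i$ and $[\mu]=\bigotimes_i[\mu^i]$, where $[\mu^i]$ is the irreducible $\FS_d$-module attached to $\mu^i$. Schur--Weyl duality reads $B_i^{\ot d}=\bigoplus_\nu\Lambda_\nu B_i\ot[\nu]\ot\sgn$. So the $\Lambda_\mu B$-isotypic component of $S^dW$ is $M_\mu\ot\Lambda_\mu B$, where
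$$M_\mu=(A^{\ot d}\ot[\mu]\ot\sgn^{\ot m})^{\FS_d}.$$
When $\Lambda_\mu B\ne0$, the ideals $I$ and $\fm I$ determine subspaces $I_\mu$ and $(\fm I)_\mu$ of $M_\mu$.

Let $U_1,\dots,U_m$ be two-dimensional spaces with symplectic forms. Their tensor product $E$ has dimension $N=2^m$ and carries the product form $\omega$. Set
$$
\begin{array}{lll}
P=\mathrm{Sym}(A\ot E),& H=O(E)&\text{if $m$ is even},\\
P=\Lambda^\bullet(A\ot E),& H=Sp(E)&\text{if $m$ is odd}.
\end{array}
$$
The same multiplicity spaces appear in $P$:
$$P_d=\bigoplus_\mu M_\mu\ot S_\mu U,\qquad S_\mu U=\bigotimes_iS_{\mu^i}U_i.$$
Thus a $\prod_iGL(U_i)$-submodule $J\subset P$ also determines subspaces $J_\mu\subset M_\mu$.

\subsection{Transfer of the ideal}
For $0\le 2k\le d$, let
$$\kappa_k:P_d\longrightarrow A^{\ot d}\ot E^{\ot(d-2k)}$$
contract the pairs $(1,2),\dots,(2k-1,2k)$ of factors $E$ by means of $\omega$. Define $J=\bigoplus_d J_d$ by
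$$J_d=0\ \ (d\le r),\qquad J_d=\ker\kappa_{d-r}\ \ (r<d\le2r),\qquad J_d=P_d\ \ (d>2r).$$

\begin{proposition}\label{dictionary}
If $\Lambda_\mu B\ne0$, then $I_\mu=J_\mu$ and $(\fm I)_\mu=(P_1J)_\mu$.
\end{proposition}

\begin{proof}
We start from the polarization criterion of \cite{LM1}. A form $f\in S^dW$ vanishes on $\sigma_r$ if and only if it is annihilated by all $T_1^{\ot d_1}\ot\cdots\ot T_r^{\ot d_r}$, where the $T_j\in W^*$ are decomposable and $\sum d_j=d$. Fix the $d_j$ and let $Y=\prod_j\FS_{d_j}$. These tensors span $(A^{*\ot d})^Y\ot\bigotimes_i(B_i^{*\ot d})^Y$. Let $\epsilon_Y^+$ and $\epsilon^-_Y$ be the symmetrizer and skew-symmetrizer of $Y$. It follows that $v\in M_\mu\subset A^{\ot d}\ot[\mu]$ lies in $I_\mu$ if and only if
\begin{equation}\label{proj}
(\epsilon_Y^+\ot\epsilon_Y^-\ot\cdots\ot\epsilon_Y^-)v=0
\end{equation}
for all such $Y$.

The diagonal action of $Y$ on $v$ is by $\sgn^{\ot m}$. Hence $(1\ot\epsilon_Y^-\ot\cdots\ot\epsilon_Y^-)v$ is already fixed by the action of $Y$ on $A^{\ot d}$ alone, and $\epsilon_Y^+$ may be replaced by $1$ in \eqref{proj}. If some $d_j\ge3$, then $\epsilon_Y^-$ kills $[\mu^1]$. Up to conjugacy this leaves $Y=(\FS_2)^k$, with $\max(0,d-r)\le k\le d/2$, and the smallest $k$ gives the strongest condition. Finally, skew-symmetrization on $U_i\ot U_i$ is, up to a scalar, contraction with the symplectic form. So condition \eqref{proj} for $(\FS_2)^k$ says that $\kappa_k$ kills $v\ot S_\mu U$. This proves $I_\mu=J_\mu$.

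Write $\nu\to\mu$ if each $\nu^i$ is obtained by removing a box from $\mu^i$. By Pieri's rule only these $\nu$ contribute to $(\fm I)_\mu$. They are again types, and $\Lambda_\nu B\neq0$. The composition
$$(\Lambda_{\nu^i}B_i\ot[\nu^i])\ot B_i\hookrightarrow B_i^{\ot d}\longrightarrow\Lambda_{\mu^i}B_i\ot[\mu^i]$$
is nonzero, since $\Lambda_{\mu^i}B_i$ occurs in the source. By Schur's lemma it is the tensor product of the Pieri projection and the $\FS_{d-1}$-embedding $[\nu^i]\to[\mu^i]$, both unique up to scale. Let $j_\nu:[\nu]\to[\mu]$ be the product of these embeddings. Then
$$(\fm I)_\mu=\sum_{\nu\to\mu}\av\big(j_\nu(I_\nu)\ot A\big).$$
The same argument with $U_i^{\ot d}$ gives the same formula for $(P_1J)_\mu$, with $J_\nu$ in place of $I_\nu$. Since $I_\nu=J_\nu$, the two agree.
\end{proof}

The space $J$ does not depend on the $B_i$, which is a form of inheritance. The results below hold in all dimensions, with the convention that a module is omitted when one of its diagrams has too many rows.

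\section{The coercive equations}\label{coercive}

\subsection{Determinantal form}
For $T\in A^*\ot B^*\ot C^*$ and $x\in A$, let $T_x$ be the resulting bilinear form on $B\times C$. Let $p\ge q\ge 0$. Take sequences $b,b'$ of $p$ and $q$ vectors in $B$, and sequences $c,c'$ of $p$ and $q$ vectors in $C$. Write $T_x(b,c)$ for the matrix $(T_x(b_i,c_j))$. For $x,y,z,w\in A$ put
\begin{equation}\label{D}
D(x,y,z,w)=\det\begin{pmatrix}T_x(b,c)&T_y(b,c')\\ T_z(b',c)&T_w(b',c')\end{pmatrix}.
\end{equation}
This is a form of degree $p+q$ in $T$, alternating in each of the four sequences.

Take $(p,q)=(r,s)$. Then $D(x,y,z,0)$ has degrees $r-s,s,s$ in $x,y,z$, so the differences $D(x,y,z,0)-D(x,z,y,0)$ define a linear map
$$S^{r-s}A\ot\Lambda^2(S^sA)\ot\Lambda^rB\ot\Lambda^sB\ot\Lambda^rC\ot\Lambda^sC\longrightarrow S^{r+s}(A\ot B\ot C).$$
Laplace expansion along the last $s$ rows and columns shows that this is, up to a nonzero scalar, the map defining the $(r,s)$-coercive equations in \cite[\S7]{LM2}. If $\dim B=\dim C=r$ and $T_x$ is invertible, the equations read
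$$\det(T_x)\,\big(\Lambda^s(T_zT_x^{-1}T_y)-\Lambda^s(T_yT_x^{-1}T_z)\big)=0.$$

Every component of $\Lambda^rB\ot\Lambda^sB$ other than $\Lambda_{r,s}B$ has more than $r$ rows, and likewise for $C$. Such components only give equations generated by minors of flattenings. We let $\Psi_{r,s}$ be the restriction of the map to $\Lambda_{r,s}B\ot\Lambda_{r,s}C$. Since $\Lambda^2(S^sA)=\bigoplus_{j\text{ odd}}S_{2s-j,j}A$, Pieri's rule shows that $S_\pi A$ occurs in $S^{r-s}A\ot\Lambda^2(S^sA)$ only if $|\pi|=r+s$ and $l(\pi)\le3$, and then with multiplicity
\begin{equation}\label{source}
\#\{j\text{ odd}:\ \pi_1\ge2s-j\ge\pi_2\ge j\ge\pi_3\}.
\end{equation}

\subsection{Statement of the results}

\begin{theorem}\label{main}
Let $1\le s\le r$.
\begin{enumerate}
\item The kernel of $\Psi_{r,s}$ is the sum of the components with $l(\pi)\le2$. Thus for every partition $\pi$ of $r+s$ with three parts, the module $S_\pi A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C$ occurs among the coercive equations with multiplicity \eqref{source}.
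\item An irreducible submodule of the image consists of minimal generators of $I$ if and only if $\pi_1=r-s$. These submodules are
\begin{equation}\label{gens}
S_{r-s,2s-j,j}A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C,\qquad j\text{ odd},\quad\max(1,3s-r)\le j\le s,
\end{equation}
and each has multiplicity one in $I$.
\end{enumerate}
\end{theorem}

The case $j=s$ gives the theorem of Landsberg and Manivel in the whole range where their module is defined, with minimality in place of mutual independence.

For a partition $\pi$ with $l(\pi)\le4$, let $n_q(\pi)$ be the number of quadruples $\rho$ of {\it odd} integers with sum $2q$ such that
$$\pi_1\ge\rho_1\ge\pi_2\ge\rho_2\ge\pi_3\ge\rho_3\ge\pi_4\ge\rho_4\ge\pi_4-1.$$
Here $\rho_4=-1$ is allowed. Put $n_q(\pi)=0$ if $l(\pi)>4$.

\begin{theorem}\label{alleq}
Let $\pi,\mu,\nu$ be partitions of $d$, with $l(\mu),l(\nu)\le2$. If $\mu_1>r$ or $\nu_1>r$, every copy of $S_\pi A\ot\Lambda_\mu B\ot\Lambda_\nu C$ lies in $I$. Otherwise, its multiplicity in $I$ is zero unless
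$$\mu=\nu=(p,q),\qquad\text{with }\ p=r\ \text{ or }\ p=q=r-1.$$
In these two cases the multiplicity is $n_q(\pi)$, and the equations are the $\Lambda_\mu B\ot\Lambda_\mu C$-isotypic part of the span of the differences $D(x,y,z,w)-D(x,z,y,w)$.
\end{theorem}

\begin{theorem}\label{allgen}
The part of $I/\fm I$ with at most two columns in $B$ and in $C$ is multiplicity free. Its constituents are:
\begin{enumerate}
\item the minors of flattenings $S_\pi A\ot\Lambda^{r+1}B\ot\Lambda_\pi C$ and $S_\pi A\ot\Lambda_\pi B\ot\Lambda^{r+1}C$, where $|\pi|=r+1$ and $l(\pi)\le2$;
\item the modules \eqref{gens}, for all $s\ge1$;
\item the modules $S_\pi A\ot\Lambda_{r-1,r-1}B\ot\Lambda_{r-1,r-1}C$, where $\pi$ is a partition of $2r-2$ into four odd parts.
\end{enumerate}
\end{theorem}

In particular, the ideal of $\sigma_r(\PP^2\times\PP^{r-1}\times\PP^{r-1})$ has minimal generators in every degree $d$ with $r<d<3r/2$.

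\subsection{Examples}
For $r=4$, items (2) and (3) are Strassen's quintics $S_{311}A\ot S_{2111}B\ot S_{2111}C$ and the sextics $S_{3111}A\ot S_{222}B\ot S_{222}C$. For $r=5$ they give generators of degrees $6,7,8,8$, with $\pi=(4,1,1)$, $(3,3,1)$, $(5,1,1,1)$, $(3,3,1,1)$. The first case left open in \cite{LM2} is $r=7$, $s=3$, $\pi=(4,3,3)$.

The equations in item (3) say that a tensor with $n\times n$ slices and border rank at most $n+1$ satisfies
$$\det\begin{pmatrix}T_x&T_y\\T_z&T_w\end{pmatrix}=\det\begin{pmatrix}T_x&T_z\\T_y&T_w\end{pmatrix}.$$
One can also see this from the symmetrization used by Friedland \cite{F}. Any two projective frames in $\PP^{n-1}$ are equivalent, so in suitable bases a general tensor of rank $n+1$ has symmetric slices. The two block matrices are then transposes of each other.

\section{Segre products with any number of factors}\label{many}

\subsection{Representations of $H$}
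We use the following classical facts; see \cite{W,GW}. Write $\tau'$ for the conjugate of a partition $\tau$. Call $\tau$ {\it admissible} if $\tau'_1+\tau'_2\le N$ in the orthogonal case, or $\tau'_1\le N/2$ in the symplectic case. The irreducible $H$-modules $E_{[\tau]}$ are indexed by the admissible partitions, and are self-dual.

\begin{enumerate}
\item[(a)] The traceless part of $S_\tau E$ is $E_{[\tau]}$ if $\tau$ is admissible, and zero otherwise. The other constituents $E_{[\eta]}$ of $S_\tau E$ have $|\tau|-|\eta|$ positive and even.
\item[(b)] $\mathrm{Hom}_H(E^{\ot d},E^{\ot t})$ is spanned by the maps defined by $\omega$ and the perfect matchings of the $d+t$ factors.
\item[(c)] $E\ot E_{[\tau]}$ is the sum of the $E_{[\eta]}$ with $\eta$ admissible and obtained by adding or removing one box. We write $\eta=\tau\pm\square$.
\item[(d)] Choose a basis with $\omega(e_i,e_j)\ne0$ exactly when $i+j=N+1$. Then $E_{[\tau]}$ is generated by the traceless tensor $v_\tau=\bigotimes_j(e_1\wedge\cdots\wedge e_{\tau'_j})$. If $l(\tau)>N/2$, then $\tau=(\lambda,1^{N-2h})$ with $h=l(\lambda)=N-l(\tau)$, and $E_{[\tau]}\simeq E_{[\lambda]}\ot\det$. This module is irreducible under $SO(E)$, with highest weight $\lambda$ and highest weight vector $v_\tau$.
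\item[(e)] The irreducible $GL_n$-module with highest weight $\rho\in\mathbb Z^n$ contains the character $\det$ of $O(n)$ once if all the $\rho_i$ are odd, and does not contain it otherwise.
\end{enumerate}

Let $P_{d,\tau}$ be the $E_{[\tau]}$-isotypic component of $P_d$. By (a) it vanishes unless $d-|\tau|$ is even and nonnegative.

\subsection{Equations}

\begin{theorem}\label{Jthm}
$J$ is the sum of the $P_{d,\tau}$ with $d+|\tau|>2r$.
\end{theorem}

\begin{proof}
This is clear in degrees $d\le r$ and $d>2r$. In the other degrees let $k=d-r$, so that $d-2k=2r-d$. If $|\tau|>d-2k$, then $E_{[\tau]}$ does not occur in $E^{\ot(d-2k)}$, so $\kappa_k$ kills $P_{d,\tau}$.

Conversely, let $f\in\ker\kappa_k$. Being symmetric or skew-symmetric, $f$ is killed by the contraction of any $k$ disjoint pairs of factors $E$. If $t\le d-2k$, every matching in (b) contracts at least $k$ pairs in the source. So $f$ is killed by $1\ot g$ for every $H$-map $g:E^{\ot d}\to E^{\ot t}$. Hence its components with $|\tau|\le d-2k$ vanish.
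\end{proof}

\subsection{Minimal generators}
By (c) and Theorem \ref{Jthm}, $J$ is an ideal of $P$.

\begin{theorem}\label{genthm}
The $GL(A)\times H$-module $J/P_1J$ is as follows.
\begin{enumerate}
\item In degree $r+1$ it is the sum, over the admissible partitions $\tau$ of $r+1$, of $S_\tau A\ot E_{[\tau]}$ if $m$ is even, and of $\Lambda_\tau A\ot E_{[\tau]}$ if $m$ is odd.
\item In degree $r+1+k$, with $k\ge1$, it is zero if $m$ is odd. If $m$ is even it is
$$\bigoplus_{0\le h<N/2}\ \bigoplus_{(\lambda,\rho)}S_{(\lambda,\rho)}A\ot E_{[\lambda]}\ot\det.$$
Here $(\lambda,\rho)$ runs over the partitions of $r+1+k$ formed by $h$ parts $\lambda$ followed by $N-2h$ odd parts $\rho$, with $|\rho|=N-2h+2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{Jthm}, the Cauchy formulas and (a).

For (2), note that $P_d=P_1P_{d-1}$, and that by (c) only the $P_{d-1,\tau\pm\square}$ contribute to $P_{d,\tau}$. If $d+|\tau|\ge2r+4$, all of these lie in $J$, so $P_{d,\tau}\subset P_1J$. We may therefore assume
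$$d+|\tau|=2r+2,\qquad d=r+1+k=|\tau|+2k,\qquad k\geq 1.$$
Then the $P_{d-1,\tau+\square}$ lie in $J$, while the $P_{d-1,\tau-\square}$ meet $J$ trivially.

Let $P^\vee$ be the algebra defined like $P$, with $A^*$ in place of $A$. By means of $\omega$ it is the graded dual of $P$, and the transpose of multiplication by $a\ot e$ is the derivation, or antiderivation, $\partial_{a\ot e}$. For an $H$-map $\phi:E_{[\tau]}\to P^\vee_d$ and $a\in A$, define the $H$-map
$$\phi_a:E\ot E_{[\tau]}\longrightarrow P^\vee_{d-1},\qquad e\ot v\mapsto\partial_{a\ot e}\phi(v).$$
The multiplicity space of $E_{[\tau]}$ in $(J/P_1J)_d$ is then dual to
$$Z=\{\phi:\ \text{every }\phi_a\text{ kills every summand }E_{[\tau+\square]}\}.$$

Let $t=l(\tau)$ and $F=\langle e_1,\dots,e_t\rangle$. Take $\phi\in Z$ and put $f=\phi(v_\tau)$, which determines $\phi$. For $e\in F^\perp$ the tensor $e\ot v_\tau$ is traceless, so it lies in the sum of the $E_{[\tau+\square]}$. Thus $\partial_{a\ot e}f=0$ for all $a\in A$ and $e\in F^\perp$. In other words,
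\begin{equation}\label{few}
f\text{ lies in the subalgebra generated by }A^*\ot F.
\end{equation}

Suppose $t\le N/2$. Consider the element of $H$ that multiplies $e_1,\dots,e_{N/2}$ by $u\in K^*$ and the other basis vectors by $u^{-1}$. It multiplies $v_\tau$ by $u^{|\tau|}$, and by \eqref{few} it multiplies $f$ by $u^d$. Since $d>|\tau|$, we get $f=0$. This settles the symplectic case.

Suppose now that $t>N/2$, and write $\tau=(\lambda,1^{N-2h})$ as in (d). Then $F=L\oplus E_0$, where $L=F^\perp=\langle e_1,\dots,e_h\rangle$, and $E_0=\langle e_{h+1},\dots,e_t\rangle$ is nondegenerate of dimension $N-2h$. Let $Q\subset H$ be the stabilizer of the flag $\langle e_1\rangle\subset\cdots\subset\langle e_1,\dots,e_h\rangle$. By Witt's theorem, its image in $GL(F)$ consists of all the maps that preserve this flag and induce an isometry of $F/L\simeq E_0$. It acts on $v_\tau$ by the character
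$$\chi=u_1^{\lambda_1}\cdots u_h^{\lambda_h}\,{\det}_{E_0},$$
where the $u_i$ are the diagonal entries on $L$. So $f$ is a $\chi$-eigenvector in
$$S^d(A^*\ot F)=\bigoplus_\pi S_\pi A^*\ot S_\pi F.$$
The image of $Q$ contains the unipotent radical of the stabilizer of the flag in $GL(F)$. The invariants of this radical in $S_\pi F$ form the module $u_1^{\pi_1}\cdots u_h^{\pi_h}\ot S_{\pi_{h+1},\dots,\pi_t}E_0$. By (e), the $\chi$-eigenspace is therefore
\begin{equation}\label{eigen}
\bigoplus_\rho S_{(\lambda,\rho)}A^*,
\end{equation}
where $(\lambda,\rho)$ is a partition, $\rho$ has $N-2h$ odd parts, and $|\rho|=d-|\lambda|=N-2h+2k$.

It remains to show that every nonzero $f$ in \eqref{eigen} comes from $Z$. Since $Q$ contains the standard Borel subgroup of $SO(E)$, the vector $f$ is a highest weight vector of weight $\lambda$. So there is a unique $SO(E)$-map $\phi$ with $\phi(v_\tau)=f$. A reflection in $O(E_0)\subset Q$ acts by $-1$ on both $v_\tau$ and $f$, so $\phi$ is an $H$-map. By \eqref{few}, each $\phi_a$ kills $L\ot v_\tau$.

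Grade all $H$-modules by the one-parameter subgroup that has weights $1,0,-1$ on $L$, $E_0$, $\langle e_{t+1},\dots,e_N\rangle$. The top part of $E_{[\tau]}$ has degree $|\lambda|$ and is generated by $v_\tau$ under $GL(L)\subset H$. Hence the part of $E\ot E_{[\tau]}$ of degree $|\lambda|+1$ is generated by $L\ot v_\tau$, and $\phi_a$ kills it.

Now $k\ge1$ forces $\rho_1\ge3$, so all the parts of $\lambda$ are at least $3$. The first two columns of $\tau$ thus have total length $t+h=N$. Consequently an admissible $\tau+\square$ has its new box in one of the first $h$ rows, and $E_{[\tau+\square]}$ contains a nonzero vector of degree $|\lambda|+1$. Being irreducible, it is killed by $\phi_a$. So $\phi\in Z$, and $Z$ is isomorphic to \eqref{eigen}.
\end{proof}

By Proposition \ref{dictionary}, the parts of $I$ and $I/\fm I$ with at most two columns in every $B_i$ are obtained from Theorems \ref{Jthm} and \ref{genthm} as follows: in each degree, restrict from $H$ to $\prod_iSL(U_i)$ and replace $S_\mu U$ by $\Lambda_\mu B$. Restriction does not change degrees, so we obtain:

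\begin{corollary}
Consider the minimal generators of $I$ with at most two columns in each of $B_1,\dots,B_m$. If $m$ is odd or $r<2^m$, they all have degree $r+1$. Otherwise their degree is at most $2r+2-2^m$, and this bound is attained when the dimensions of the spaces are large enough.
\end{corollary}

\begin{proof}
In Theorem \ref{genthm}(2) we have $3h\le|\lambda|=r+1-k-N+2h$, so $k\le r+1-N$. When $r\ge N$, equality occurs for $h=0$.
\end{proof}

\section{Triple Segre products}\label{three}

Now let $m=2$. Write $E=U\ot V$, with basis $e_{ij}=u_i\ot v_j$ for $i,j\in\{1,2\}$. The group $SO(E)$ is the image of $SL(U)\times SL(V)$, and the transposition $\iota:e_{ij}\mapsto e_{ji}$ is a reflection in $O(E)$. From here on $\mu$ and $\nu$ are single partitions. We identify $M_{\mu,\nu}$ with the space of highest weight vectors of weight $(\mu,\nu)$ in $P$. The involution $\iota$ preserves $M_{\mu,\mu}$. Let $M_\mu^-$ be its $(-1)$-eigenspace.

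The irreducible $O(E)$-modules are of two kinds.
\begin{itemize}
\item If $l(\tau)\le2$, then $E_{[\tau]}$ is the sum of $S^{\tau_1+\tau_2}U\ot S^{\tau_1-\tau_2}V$ and its image under $\iota$. If $\tau_2=0$ these coincide, and $\iota$ fixes the highest weight vector.
\item The remaining modules are $E_{[g,1,1]}=E_{[g]}\ot\det$ for $g\ge1$, and $E_{[1,1,1,1]}=\det$. Here $\iota$ changes the sign of the highest weight vector.
\end{itemize}
So the modules of the second kind account exactly for the spaces $M_\mu^-$.

\subsection{Multiplicities}
The Kronecker coefficients of two two-row shapes were computed in \cite{RW,Ro}. We need their skew-symmetric part. For $p=q$ the next lemma is the splitting, due to Bessenrodt and Bowman \cite{BB}, of the Kronecker square studied in \cite{M}.

\begin{lemma}\label{mult}
For $|\pi|=p+q$, the multiplicity of $S_\pi A$ in $M^-_{(p,q)}$ is $n_q(\pi)$.
\end{lemma}

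\begin{proof}
Let $g=p-q$. By the Cauchy formula, we want the multiplicity of $E_{[g]}\ot\det$ in $S_\pi E$, so we may assume $l(\pi)\le 4$. We have $S^gE=E_{[g]}\oplus S^{g-2}E$. By Pieri's rule, $S_\pi E\ot S^gE^*$ is the sum of the $GL(E)$-modules with highest weights $\rho\in\mathbb Z^4$ such that
$$\pi_1\ge\rho_1\ge\cdots\ge\pi_4\ge\rho_4,\qquad|\rho|=2q.$$
By (e), $\dim\mathrm{Hom}_H(S^gE\ot\det,S_\pi E)$ counts those $\rho$ with odd entries. For $S^{g-2}E$ we get the same count with $|\rho|=2q+2$, which is empty if $g<2$. Subtracting $2$ from $\rho_4$ identifies the second set with the part of the first where $\rho_4\le\pi_4-2$. The difference of the two counts is $n_q(\pi)$.
\end{proof}

\subsection{The determinants as elements of $P$}
Let $\mu=(p,q)$ and $d=p+q$. The weight space of weight $(\mu,\mu)$ in $P_d$ is $\Theta_0\oplus\cdots\oplus\Theta_q$, where
$$\Theta_i=S^{p-q+i}A\ot S^{q-i}A\ot S^{q-i}A\ot S^iA$$
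is spanned by the monomials
\begin{equation}\label{mono}
(x\ot e_{11})^{p-q+i}(y\ot e_{12})^{q-i}(z\ot e_{21})^{q-i}(w\ot e_{22})^i.
\end{equation}
Isotypic projection gives a surjection $\pr:\bigoplus_i\Theta_i\to M_{\mu,\mu}$. It commutes with $\iota$, which acts on each $\Theta_i$ by exchanging $y$ and $z$.

\begin{lemma}\label{detlemma}
The map
$$\Theta_i\ot\Lambda_\mu B\ot\Lambda_\mu C\longrightarrow M_{\mu,\mu}\ot\Lambda_\mu B\ot\Lambda_\mu C$$
defined by the part of \eqref{D} of degree $i$ in $w$ is a nonzero multiple of $\pr\ot\,\mathrm{id}$.
\end{lemma}

\begin{proof}
Divide $\{1,\dots,d\}$ into sets $R_{11},R_{12},R_{21},R_{22}$ whose sizes are the exponents in \eqref{mono}. Let $\theta\in A^{\ot d}$ have $x,y,z,w$ in these respective positions. Put $R=R_{11}\cup R_{12}$ and $R'=R_{11}\cup R_{21}$. Let $\beta\in B^{\ot d}$ have $b_1\wedge\cdots\wedge b_p$ in the positions $R$ and $b'_1\wedge\cdots\wedge b'_q$ in the others. Define $\gamma\in C^{\ot d}$ in the same way from $c,c'$ and $R'$. The terms of \eqref{D} with $i$ entries from the lower right block are indexed by one double coset of $\FS_p\times\FS_q$. Their sum is therefore a nonzero constant times $\av(\theta\ot\beta\ot\gamma)$.

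By Young's rule, the vectors of $[\mu]$ fixed by the stabilizer of $R$ form a line $K\xi$. Let $K\xi'$ be the corresponding line for $R'$. The embedding $\Lambda^pB\ot\Lambda^qB\to B^{\ot d}$ given by $\beta$ maps $\Lambda_\mu B$ onto $\Lambda_\mu B\ot\xi$, and similarly for $C$. So up to a nonzero scalar, our map is induced by $\theta\mapsto\av(\theta\ot\xi\ot\xi')$.

On the other hand, \eqref{mono} equals $\av(\theta\ot u\ot v)$. Here $u\in U^{\ot d}$ has $u_1$ in the positions $R$ and $u_2$ elsewhere, and $v$ is defined similarly from $R'$. The component of $u$ in $S_\mu U\ot[\mu]$ is a highest weight vector tensored with $\xi$. It is nonzero because $u$ generates its weight space under $\FS_d$. The same holds for $v$ and $\xi'$. Thus $\pr$ is also a nonzero multiple of $\theta\mapsto\av(\theta\ot\xi\ot\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alleq}]
Apply Proposition \ref{dictionary} and Theorem \ref{Jthm}. A vector of $M_{\mu,\nu}$ lying in a component $P_{d,\tau}$ of the first kind has $|\tau|=\max(\mu_1-\mu_2,\nu_1-\nu_2)$, so $d+|\tau|=2\max(\mu_1,\nu_1)$. On $M^-_{(p,q)}$ we have $d+|\tau|=2p+2$ if $p>q$, and $d+|\tau|=2p+4$ if $p=q$.

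Hence $I_{\mu,\nu}=M_{\mu,\nu}$ if $\max(\mu_1,\nu_1)>r$. Otherwise $I_{\mu,\nu}=M_\mu^-$ in the two stated cases, and $I_{\mu,\nu}=0$ in all others. Lemma \ref{mult} gives the multiplicities. The last assertion follows from Lemma \ref{detlemma}, since $\pr$ is surjective and commutes with $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allgen}]
Apply Proposition \ref{dictionary} and Theorem \ref{genthm} with $N=4$. In degree $r+1$, the partitions $\tau$ with at most two parts give item (1). The partition $(r-1,1,1)$ gives item (2) for $s=1$, and $(1,1,1,1)$ gives item (3) for $r=3$.

In degree $r+1+k$, with $k\ge1$, we have $h=0$ or $h=1$. If $h=0$, then $r+1+k=4+2k$, so the degree is $2r-2$ and we get item (3). If $h=1$, put $s=k+1$. Then $\rho=(2s-j,j)$ with $j$ odd, and $\lambda=(r-s)$. In degree $r+s$, the module $E_{[r-s]}\ot\det$ restricts to $S_{r,s}U\ot S_{r,s}V$, and we get item (2).
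\end{proof}

\begin{remark}\label{beyond}
An analogue of Theorem \ref{alleq} for $k$ columns would describe the coordinate ring of the variety of $k\times k$ determinants of linear forms. Indeed, let $\dim B=\dim C=r$. The $SL(B)\times SL(C)$-invariants of degree $kr$ are spanned by the block determinants $\det(T_{x_{ij}})_{1\le i,j\le k}$ \cite{DW}. On a diagonal tensor with entries $\alpha_1,\dots,\alpha_r\in A^*$, such an invariant takes the value $\prod_lf(\alpha_l)$, where $f=\det(x_{ij})\in S^kA$. So the restrictions of these invariants to $\sigma_r$ form the span of the powers $f^r\in S^r(S^kA)$. This span is dual to the degree $r$ part of that coordinate ring.
\end{remark}

\section{The kernel of the coercive map}\label{kernel}

We now prove Theorem \ref{main}. The map $\Psi_{r,s}$ is natural in $A$, and its source involves only partitions $\pi$ with at most three parts. So for part (1) we may assume $\dim A=3$. By Lemma \ref{detlemma}, we must find the kernel of
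$$\pr:\Theta_0^-=S^{r-s}A\ot\Lambda^2(S^sA)\longrightarrow M^-_{(r,s)}.$$

We pass to the adjoint map. Choose a basis of $A$ and give $P$ the nondegenerate symmetric form $\langle f,g\rangle=(f(\partial)g)(0)$. Distinct monomials are orthogonal, and $\iota$ is an isometry. The adjoint of an element of $GL(A)\times GL(U)\times GL(V)$ is its transpose, so distinct isotypic components are orthogonal. Thus $\pr$ is an orthogonal projection, and its adjoint is the orthogonal projection
$$\res:M^-_{(r,s)}\longrightarrow\Theta_0^-.$$
Both maps are $GL(A)$-equivariant, and they have the same rank on each isotypic component.

Regard $P$ as the ring of polynomial functions of a $2\times2$ matrix $(\alpha_{ij})$ with entries in $A^*$. Then $\res$ sets $\alpha_{22}=0$. Let $\Delta_{ij}$ be the four $3\times3$ minors of the vectors $\alpha_{ij}$, signed so that $\sum\Delta_{ij}\alpha_{ij}=0$. They span $\Lambda^3A\ot\Lambda^3E$. The sextic
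$$\delta=\Delta_{11}\Delta_{22}-\Delta_{12}\Delta_{21},$$
which also appears in \cite[\S3]{M}, comes from the invariant quadratic form on $\Lambda^3E$. So it is $O(E)$-invariant and spans a copy of $S_{2,2,2}A$.

\begin{lemma}\label{divis}
The kernel of $\res$ is contained in $\delta\cdot M^-_{(r-3,s-3)}$, where this space is zero if $s<3$.
\end{lemma}

\begin{proof}
Let $f\in\ker\res$. As a highest weight vector, $f$ is unchanged when a multiple of the first row of $(\alpha_{ij})$ is added to the second row, and likewise for columns. Hence $f$ vanishes whenever
$$\alpha_{22}+t\alpha_{12}+t'\alpha_{21}+tt'\alpha_{11}=0$$
for some $t,t'\in K$. If $\delta=0$ and $\Delta_{22}\ne0$, this relation holds with $t=\Delta_{12}/\Delta_{22}$ and $t'=\Delta_{21}/\Delta_{22}$. So $\Delta_{22}f$ vanishes on the hypersurface $\delta=0$.

The polynomial $\delta$ is irreducible. Indeed, its irreducible factors are $SL(A)$-invariant, because $SL(A)$ is connected and has no nontrivial characters. So they are polynomials in the $\Delta_{ij}$. These minors are algebraically independent, and $\delta$ is a quadric of rank four in them.

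Since $\delta$ does not divide the cubic $\Delta_{22}$, it divides $f$. If $f\neq0$, the quotient is a highest weight vector of weight $((r-3,s-3),(r-3,s-3))$ on which $\iota$ acts by $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi$ be a partition of $r+s$ with $l(\pi)\le3$. In the definition of $n_s(\pi)$ we then have $\rho_4=-1$. So $n_s(\pi)$ counts the triples of positive odd integers with
\begin{equation}\label{triples}
\pi_1\ge\rho_1\ge\pi_2\ge\rho_2\ge\pi_3\ge\rho_3,\qquad\rho_1+\rho_2+\rho_3=2s+1.
\end{equation}
If $\pi_3=0$ there are none. By Lemma \ref{mult}, the components with $l(\pi)\le2$ therefore lie in the kernel of $\Psi_{r,s}$.

Suppose $\pi_3\ge1$. Subtracting $(2,2,2)$ from $\rho$ and from $\pi$ shows that the number of triples with $\rho_3\ge3$ is the multiplicity of $S_\pi A$ in $\delta\cdot M^-_{(r-3,s-3)}$. By Lemma \ref{divis}, the multiplicity of $S_\pi A$ in the image of $\res$, and hence in the image of $\pr$, is at least the number of triples with $\rho_3=1$. Writing $(\rho_1,\rho_2)=(2s-j,j)$, we see that this number is \eqref{source}, the multiplicity of $S_\pi A$ in $\Theta_0^-$. So $\pr$ is injective on this isotypic component, which proves (1).

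By Theorem \ref{allgen}, the only modules of the form $S_\pi A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C$ in $I/\fm I$ are those in \eqref{gens}. So every submodule of the image with $\pi_1\ne r-s$ lies in $\fm I$.

If $\pi_1=r-s$, then $\pi_2+\pi_3=2s$. Thus \eqref{source} is nonzero exactly when $\pi_3$ is odd, that is, for the partitions in \eqref{gens}. For these, the only solution of \eqref{triples} is $\rho=(\pi_2,\pi_3,1)$, so the module occurs once in $I$ by Theorem \ref{alleq}. This unique copy lies in the image of $\Psi_{r,s}$ by (1), and it injects into $I/\fm I$ by Theorem \ref{allgen}. This proves (2).
\end{proof}

\end{document}
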